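\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\pd}{\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cre}{\operatorname{Re}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}

\begin{document}

\title[Damped Klein-Gordon equations under a lower Ricci bound]{Exponential decay for damped Klein-Gordon equations on manifolds with Ricci curvature and conjugate radius bounded below}
\author{Claude}
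\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the dampings that stabilise the Klein-Gordon equation on a complete manifold whose Ricci curvature and conjugate radius are bounded below. For uniformly continuous damping, exponential decay is equivalent to the Geometric Control Condition. For bounded measurable damping, logarithmic decay is equivalent to thickness. Nothing is assumed about the ends, the injectivity radius or the sectional curvature. The proofs rest on a Lipschitz bound for the metric in harmonic coordinates, which is the endpoint case of an estimate of Anderson and Cheeger.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the energy of damped Klein-Gordon waves on complete manifolds subject only to two lower bounds, one on the Ricci curvature and one on the conjugate radius. Theorem \ref{T1} shows that the energy decays exponentially exactly when the Geometric Control Condition holds. Theorem \ref{T2} shows that it decays logarithmically exactly when the damping is thick. Both extend the theorems of Wang \cite{wan20}, which give the sufficiency of control conditions on manifolds of bounded geometry with finitely many cylindrical or subconic ends. The new ingredients are the Lipschitz harmonic charts of Theorem \ref{T3} and the high frequency estimate of Theorem \ref{T5}.

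\subsection{Geometric setting}
Let $d\ge2$, $\kappa\ge0$ and $\rho>0$. Denote by $\cM(d,\kappa,\rho)$ the class of smooth, complete, connected Riemannian manifolds $(M,g)$ of dimension $d$, without boundary, such that
\begin{equation}\label{hyp}
\Ric\ge-\kappa g,\qquad\text{no geodesic arc shorter than $\rho$ has conjugate endpoints.}
\end{equation}

\begin{example}\label{ex}
The following manifolds satisfy \eqref{hyp} for some $\kappa,\rho$.
\begin{enumerate}
\item Complete manifolds of bounded sectional curvature, by Rauch comparison. These include the manifolds of \cite{wan20}. They also include all complete hyperbolic manifolds, which are excluded there, even those with cusps or infinitely many ends.
\item Complete manifolds with Ricci curvature bounded below that have positive injectivity radius, or that have no conjugate points.
\item The plane with the metric $e^{2\varphi}|dy|^2$, where
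\[
\varphi(y)=-\tfrac12\sum_{j\ge1}\epsilon_j\chi(y-y_j)\log\left(|y-y_j|^2+\epsilon_j^2\right),\qquad \epsilon_j=2^{-j},\quad y_j=(10j,0),
\]
and $\chi$ is a cutoff supported in $\{|y|<2\}$ and equal to $1$ on $\{|y|\le1\}$. Both $\varphi$ and $\nabla\varphi$ are bounded, but $\nabla\varphi$ is not uniformly continuous. Near $y_j$ the curvature is $K=2e^{-2\varphi}\epsilon_j^3(|y-y_j|^2+\epsilon_j^2)^{-2}+O(1)$, so it is bounded below and unbounded above. Geodesics have bounded Euclidean curvature, so $\int K_+\le C$ along short arcs. An arc of length $l$ with conjugate endpoints has $l\int K_+\ge4$ by Lyapunov's inequality, and \eqref{hyp} follows.
\end{enumerate}
\end{example}

\subsection{Damped Klein-Gordon equations}
Let $\Delta_g$ be the non-negative Laplacian and let $0\le a\in L^\infty(M)$. The equation
\begin{equation}\label{dkg}
\left(\pd_t^2+\Delta_g+1+a\pd_t\right)u=0,\qquad (u,\pd_tu)|_{t=0}=(u_0,u_1),
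\end{equation}
is solved by the contraction semigroup $e^{tA}$ on $X=H^1(M)\times L^2(M)$, where
\[
A=\begin{pmatrix}0&1\\-(\Delta_g+1)&-a\end{pmatrix},\qquad D(A)=D(\Delta_g)\times H^1(M).
\]
The energy is $\|(u,v)\|_X^2=\|\nabla u\|^2+\|u\|^2+\|v\|^2$. Norms without subscript are $L^2$ norms.

On compact manifolds, exponential decay under geometric control goes back to \cite{rt74,blr92}, and logarithmic decay to \cite{leb96}; see \cite{bm23b} for measurable dampings. Burq, Dehman and Le Rousseau \cite{bdl23} lowered the regularity needed for geometric control to $C^1$ metrics and their small Lipschitz perturbations.

On non-compact manifolds, Burq and Joly \cite{bj16} treated $\R^d$, and Wang \cite{wan20} treated cylindrical and subconic ends. The most general geometric setting known to us for low frequencies is that of Deleporte, Lagac\'e and Rouveyrol \cite{dlr26}. They prove a spectral inequality from thick sets under a two-sided bound on the sectional curvature. They also remark that their method does not reach lower Ricci bounds, since harmonic coordinates are then only known to give a H\"older metric.

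We use the following condition of \cite{bj16,wan20}.

\begin{definition}[Geometric Control Condition]
The damping $a$ satisfies the Geometric Control Condition $(T,\alpha)$, where $T,\alpha>0$, if $T^{-1}\int_0^Ta(\gamma(t))\,dt\ge\alpha$ for every unit speed geodesic $\gamma$.
\end{definition}

\begin{theorem}[Exponential decay of energy]\label{T1}
Let $(M,g)\in\cM(d,\kappa,\rho)$, and let $a\ge0$ be bounded and uniformly continuous. There are $C,\lambda>0$ with
\begin{equation}\label{expdec}
\|e^{tA}\|_{X\to X}\le Ce^{-\lambda t},\qquad t\ge0,
\end{equation}
if and only if $a$ satisfies the Geometric Control Condition for some $(T,\alpha)$. In that case $C$ and $\lambda$ depend only on $d,\kappa,\rho,T,\alpha$, $\|a\|_{L^\infty}$ and the modulus of continuity of $a$.
\end{theorem}

Outside the setting of \cite{wan20}, we know of no earlier proof of this statement even for general manifolds of bounded sectional curvature. The Ricci bound cannot be omitted. Appendix \ref{SA} gives a complete negatively curved surface, with a smooth Lipschitz damping satisfying the Geometric Control Condition, on which there is no decay rate at all. We do not know whether the bound on the conjugate radius can be omitted. We also leave aside exponential decay for discontinuous dampings, for which see \cite{bg20,js26}.

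Write $B_M(x,R)$ for geodesic balls in $M$.

\begin{definition}[Thickness]
A measurable set $\omega\subset M$ is $(R,\epsilon)$-thick, where $R,\epsilon>0$, if $\vol(\omega\cap B_M(x,R))\ge\epsilon\vol B_M(x,R)$ for every $x\in M$. The damping $a$ is thick if $\{a\ge\beta\}$ is $(R,\epsilon)$-thick for some $\beta,R,\epsilon>0$.
\end{definition}

By Bishop--Gromov comparison, the Network Control Condition of \cite{bj16,wan20} implies thickness.

\begin{theorem}[Logarithmic decay of energy]\label{T2}
Let $(M,g)\in\cM(d,\kappa,\rho)$ and $0\le a\in L^\infty(M)$. The following are equivalent.
\begin{enumerate}
\item The damping $a$ is thick.
\item For each $k\ge1$ there is $C_k$ with $\|e^{tA}(1-A)^{-k}\|_{X\to X}\le C_k\log(2+t)^{-k}$ for all $t\ge0$.
\item $\|e^{tA}(1-A)^{-1}\|_{X\to X}\to0$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

For bounded sectional curvature, the implication from (1) to (2) follows from \cite{dlr26} by a standard argument. We obtain it under \eqref{hyp} by extending their spectral inequality to this class, in Theorem \ref{T4}.

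The proofs have two new steps. The first is geometric. Anderson and Cheeger \cite{ac92} bound the metric in $W^{1,p}$, for $p<\infty$, in harmonic coordinates. We reach $p=\infty$. The absence of conjugate points controls $\int\Ric(\gamma',\gamma')$ along geodesics. The Bianchi identity turns this into a bound on the Riesz potential of the scalar curvature, and that potential controls $\pd g$.

The second step is propagation at frequency $h^{-1}$, where a Lipschitz bound alone is not enough. We smooth the metric at a scale slightly larger than $h$. The discarded part is controlled by a measure of dimension $d-1$, and a Fourier decay estimate for such measures \cite{mat87,lr19} shows that it is negligible on waves. We then build an escape function for the smoothed metric. Its error in a given direction is governed by the Ricci curvature in that direction, and can be removed by averaging along short segments.

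Section \ref{S2} constructs the charts. Sections \ref{S3} and \ref{S4} contain the low and high frequency estimates. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S5} and \ref{S6}.

\section{Lipschitz harmonic charts}\label{S2}
From now on $(M,g)\in\cM(d,\kappa,\rho)$. Implied constants depend only on $d,\kappa,\rho$ and on the parameters of the statement being proved. Put
\[
\Ric_+=\Ric+\kappa g\ge0,\qquad N=\tr_g\Ric_+,\qquad L=-\Delta_g,
\]
so that $|\Ric_+|\le N$. Euclidean balls are written $B(y,r)$ and $B_r=B(0,r)$, and $\Delta_0=\sum\pd_i^2$.

The first lemma is a version of estimates of Brocks \cite{bro94} and Dai--Wei \cite{dw95}.

\begin{lemma}[Jacobi fields]\label{Ljac}
Let $\gamma$ be a unit speed geodesic and $T>0$. Then $\int_0^T\Ric_+(\gamma',\gamma')\,dt\le C_T$. A Jacobi field with $Y(0)=0$ satisfies $|Y(t)|\le C_Tt|Y'(0)|$ for $0\le t\le T$, and $|Y(t)|\gtrsim t|Y'(0)|$ for $0\le t\le\rho/4$.
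\end{lemma}
\begin{proof}
Use a parallel frame normal to $\gamma$. Let $\cJ$ be the matrix Jacobi field with $\cJ(-\rho/2)=0$ and $\cJ(0)=I$. It is invertible for $|t|<\rho/2$. The matrix $S=\cJ'\cJ^{-1}$ is symmetric and satisfies $(\tr S)'+|S|^2+\Ric(\gamma',\gamma')=0$. Multiply this by $\phi^2$, where $\phi\in C_c^\infty((-\rho/2,\rho/2))$ is $1$ on $[-\rho/4,\rho/4]$. Integration by parts and Young's inequality give
\[
\int_{-\rho/4}^{\rho/4}\left(|S|^2+\Ric_+(\gamma',\gamma')\right)dt\lesssim1 .
\]
This proves the first claim, and bounds $\cJ^{\pm1}$ on $[-\rho/4,\rho/4]$.

Every normal Jacobi field has the form
\[
Y(t)=\cJ(t)\Big(Y(0)+\int_0^t(\cJ^{\mathsf T}\cJ)^{-1}y\,ds\Big)
\]
for a constant vector $y$, and $y=Y'(0)$ if $Y(0)=0$. The matrix $(\cJ^{\mathsf T}\cJ)^{-1}$ is uniformly positive definite and bounded, which gives both estimates for $t\le\rho/4$. Solving for $y$ at $t=-\rho/8$ also gives $\sup_{|t|\le\rho/4}|Y|\lesssim|Y(0)|+|Y(-\rho/8)|$. Advancing the origin in steps of $\rho/8$ extends the upper bound to $[0,T]$. Tangential Jacobi fields are affine in $t$, so they satisfy the same estimates.
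\end{proof}

We use the local form of the Anderson--Cheeger theorem \cite{ac92,hh97}. Suppose that $\Ric\ge-\kappa g$ and that the injectivity radius is at least $i_0$ on a relatively compact ball of radius $r$. Then a concentric ball of radius $r'(d,\kappa,i_0,r)>0$ carries harmonic coordinates in which $\frac12I\le g\le2I$ and $\|g\|_{C^{1/2}}\le C(d,\kappa,i_0,r)$. Applying this on a local cover, as in Step 1 below, is an idea found in \cite{pwy99}.

\begin{theorem}[Lipschitz harmonic charts]\label{T3}
After $g$ is multiplied by a large constant depending only on $d,\kappa,\rho$, the following holds. For each $p\in M$ there is a local diffeomorphism $\Phi_p$ from a neighbourhood of $\overline{B_{10}}$ to $M$, with $\Phi_p(0)=p$, such that the pulled back metric, again denoted $g$, has these properties.
\begin{enumerate}
\item The coordinates are harmonic and $\frac12I\le g\le2I$. For $x\in B_2$, the map $\exp_x$ is a diffeomorphism from the unit ball of the tangent space onto its image.
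\item $|\pd g|\le C$ on $B_9$.
\item $\int_{B(y,r)}N\le Cr^{d-1}$ whenever $B(y,2r)\subset B_9$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. We first obtain H\"older charts. Equip the ball of radius $\rho/4$ in $T_pM$ with $\exp_p^*g$. By Lemma \ref{Ljac} this metric is uniformly comparable to the Euclidean one. For $|x|<\rho/8$, let $F$ be its exponential map at $x$, on the ball of radius $\rho/8$. By the same lemma, $F$ is a map between Euclidean domains with $|dF|,|dF^{-1}|\le C$.

Lifting segments issuing from $F(0)$ gives a branch of $F^{-1}$ on $B(F(0),\rho/8C)$. By connectedness this branch inverts $F$ on $B_{\rho/8C^2}$. Hence the injectivity radius at $x$ is bounded below. The Anderson--Cheeger theorem and a rescaling now give (1), together with $\|g\|_{C^{1/2}}\lesssim1$. We choose the scaling factor so large that the new $\rho$ is at least $100$.

In these coordinates $L=g^{ij}\pd_i\pd_j$. Bochner's formula for the harmonic function $\xi\cdot y$ reads
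\begin{equation}\label{boch}
L(g^{ij}\xi_i\xi_j)=2|\nabla^2(\xi\cdot y)|^2+2\Ric(\xi^\sharp,\xi^\sharp),\qquad \xi^\sharp=g^{-1}\xi,
\end{equation}
where $|\nabla^2(\xi\cdot y)|\lesssim|\pd g||\xi|$. In particular $N\lesssim L(\sum_ig^{ii})+C$. Integrate this against a cutoff at scale $r$, after subtracting a constant from $\sum_i g^{ii}$, and move $L$ onto the cutoff. This gives
\begin{equation}\label{osc}
\int_{B(y,r)}N\lesssim r^{d-2}\operatorname*{osc}_{B(y,2r)}g+r^d .
\end{equation}
Thus (2) implies (3).

2. To prove (2), let $y_0$ maximise $(10-|y|)|\pd g(y)|$, and put $K=|\pd g(y_0)|$ and $D=10-|y_0|$. We may assume $KD\ge12$, and it suffices to bound $K$. On $B(y_0,D/2)$ we have $|\pd g|\le2K$.

Make an affine change of coordinates so that $y_0=0$ and $g(0)=I$. The coordinates remain harmonic. Let $r=\epsilon/K$, where $\epsilon>0$ is a small constant to be fixed. Then $r<1$, $|\pd g(0)|\gtrsim K$, and on $B_{4r}$
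\[
|\pd g|\lesssim K,\qquad |g-I|\lesssim K|y|\lesssim\epsilon,\qquad |g-I|\lesssim r^{1/2}.
\]
By \eqref{osc},
\begin{equation}\label{ann}
r^{1-d}\int_{B_{2r}}N\lesssim r^{-1/2}.
\end{equation}

3. We bound $\mathcal I=\int_{B_r}|y|^{1-d}N\,dy$, which is finite since $g$ is smooth. The Einstein tensor $\mathcal E=\Ric-\frac12\operatorname{Scal}g$ is divergence free. Test it against $W=\chi(y/r)|y|^{1-d}y$, where $\chi\in C_c^\infty(B_2)$ is $1$ on $B_1$. The flux through $\{|y|=t\}$ tends to $0$ with $t$, so $\int\langle\mathcal E,\nabla W\rangle\,dg=0$.

With $\omega=y/|y|$, the Euclidean derivative of $|y|^{1-d}y$ is $|y|^{1-d}(I-(d-1)\omega\otimes\omega)$. Hence on $B_r$
\[
\langle\mathcal E,\nabla W\rangle=|y|^{1-d}\left(\tfrac12N-(d-1)\Ric_+(\omega,\omega)+O(\epsilon N+1)\right).
\]
The annulus $B_{2r}\setminus B_r$ is controlled by \eqref{ann}. Therefore
\[
\mathcal I\lesssim\int_{B_r}|y|^{1-d}\Ric_+(\omega,\omega)\,dy+\epsilon\mathcal I+r^{-1/2}.
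\]
The minimising geodesic $\gamma$ from $0$ to $y\in B_r$ has Euclidean acceleration $O(K)$, so it arrives with velocity $\gamma'=\omega+O(\epsilon)$. By positivity, $\Ric_+(\omega,\omega)\le2\Ric_+(\gamma',\gamma')+C\epsilon^2N$. In geodesic polar coordinates the weight $|y|^{1-d}$ cancels the Jacobian, and Lemma \ref{Ljac} gives
\[
\int_{B_r}|y|^{1-d}\Ric_+(\gamma',\gamma')\,dy\lesssim\int_{\mathbb S^{d-1}}\int_0^{2r}\Ric_+(\gamma',\gamma')\,dt\,d\omega\lesssim1 .
\]
For small $\epsilon$ we conclude that $\mathcal I\lesssim r^{-1/2}$.

4. Let $v$ be an entry of $g^{-1}$ and let $\cA=\sqrt{\det g}\,g^{-1}$. By \eqref{boch}, $|Lv|\lesssim N+1+K^2$ on $B_r$. Moreover
\[
\Delta_0v=\sqrt{\det g}\,Lv-\operatorname{div}\left((\cA-I)\pd v\right),\qquad|\cA-I|\lesssim K|y|.
\]
Pair this with the gradient of the Newton kernel, cut off to $B_r$, and integrate the last term by parts. We obtain
\[
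|\pd v(0)|\lesssim r^{-1}\operatorname*{osc}_{B_r}v+\int_{B_r}|y|^{1-d}(N+1+K^2)\,dy\lesssim r^{-1/2}+K^2r .
\]
Thus $K\lesssim\epsilon^{-1/2}K^{1/2}+\epsilon K$, with a constant independent of $\epsilon$. Fixing $\epsilon$ small gives $K\lesssim1$.
\end{proof}

The statements of Theorems \ref{T4} and \ref{T5} keep their form when $g$ is multiplied by a constant. We therefore use the normalisation of Theorem \ref{T3} until the end of Section \ref{S4}. Functions on $M$ are lifted to the charts without change of notation.

\begin{lemma}[Dependence on initial data]\label{Lhol}
For $x,x'\in B_2$, $|\xi|,|\xi'|\le5$ and $0\le t\le T$, the geodesics in $M$ with these initial data satisfy
\[
\operatorname{dist}\left(\exp_x(t\xi^\sharp),\exp_{x'}(t\xi'^\sharp)\right)\lesssim|x-x'|^{1/2}+|\xi-\xi'| .
\]
\end{lemma}
\begin{proof}
By Lemma \ref{Ljac}, geodesics through a common point depend on their velocity there in a uniformly Lipschitz way. So we may assume that $\xi=\xi'$ and that $s=|x-x'|^{1/2}$ is small. Let $\gamma_1,\gamma_2$ be the two geodesics. Let $\gamma_3$ be the short geodesic in the chart with $\gamma_3(0)=x'$ and $\gamma_3(s)=\gamma_1(s)$. The Christoffel symbols are bounded, so on $[0,s]$ all three velocities equal $g^{-1}(x)\xi+O(s)$. Now compare $\gamma_3$ with $\gamma_2$ at time $0$, and with $\gamma_1$ at time $s$.
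\end{proof}

The maps $\Phi_p$ may have arbitrarily many sheets, which we count as in \cite{dlr26}. Let $r_0=1/100$ and let $\{p_j\}$ be a maximal $r_0$-separated set. Put
\[
\Phi_j=\Phi_{p_j},\qquad D_j=B_M(p_j,r_0),\qquad c_j=\vol D_j,\qquad n_{j,s}(x)=\#\left(B_s\cap\Phi_j^{-1}(x)\right).
\]
The $D_j$ cover $M$. By Bishop--Gromov comparison, a ball of fixed radius contains boundedly many $p_j$, and balls of fixed radii whose centres are at bounded distance have comparable volumes.

\begin{lemma}[Partition of unity]\label{Lpart}
We have $c_jn_{j,1/2}\gtrsim1$ on $D_j$. For measurable $F\ge0$,
\begin{equation}\label{sum}
\sum_jc_j\int_{B_5}F\circ\Phi_j\,dy\lesssim\int_MF\,dg .
\end{equation}
There are non-negative $\theta_j\in C_c^\infty(B_1)$, uniformly bounded in $C^2$, such that
\begin{equation}\label{pou}
\sum_jc_j\sum_{\Phi_j(y)=x}\theta_j(y)=1,\qquad x\in M .
\end{equation}
\end{lemma}
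\begin{proof}
Lift a minimising geodesic from $x$ to $x'$, starting at each preimage of $x$. Distinct lifts have distinct endpoints. Hence $n_{j,s}(x)\le n_{j,s'}(x')$ whenever $s+2\operatorname{dist}(x,x')\le s'<10$. Integrating in $x'$ gives
\[
n_{j,5}(x)\vol B_M(x,r_0)\le\vol_g(B_6),\qquad
\vol_g(B_{r_0/2})=\int_{D_j}n_{j,r_0/2}\,dg\le c_j\inf_{D_j}n_{j,1/2}.
\]
The second inequality is the first claim. Since $n_{j,5}(x)=0$ unless $\operatorname{dist}(x,p_j)\le8$, the first inequality gives $\sum_jc_jn_{j,5}\lesssim1$, and so \eqref{sum}.

Take $0\le\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$, and set $m(x)=\sum_jc_j\sum_{\Phi_j(y)=x}\chi(y)$. Then $m$ is smooth and comparable to $1$. Its gradient and covariant Hessian are bounded, because the Christoffel symbols are. Take $\theta_j=\chi/(m\circ\Phi_j)$.
\end{proof}

\section{Low frequency estimates}\label{S3}
Once Theorem \ref{T3} is available, the argument of \cite{bm23a,dlr26} applies. We include it for completeness.

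Its input is the following case of \cite[Theorem 5.1]{lm18}. Let $\operatorname{div}(\cA\nabla v)=0$ in $\Omega=B_2\times(-1,1)$, with $\cA$ symmetric, uniformly elliptic and Lipschitz. Let $E\subset B_1$ have Lebesgue measure at least $m>0$. Then
\begin{equation}\label{LM}
\sup_{B_1\times\{0\}}|\nabla v|\le C\Big(\sup_{E\times\{0\}}|\nabla v|\Big)^{\vartheta}\Big(\sup_\Omega|\nabla v|\Big)^{1-\vartheta},
\end{equation}
where $C>0$ and $\vartheta\in(0,1)$ depend only on $d$, $m$ and the ellipticity and Lipschitz constants.

\begin{theorem}[Spectral inequality]\label{T4}
Let $\omega\subset M$ be $(R,\epsilon)$-thick. There is $C=C(d,\kappa,\rho,R,\epsilon)$ such that $\|u\|\le Ce^{C\lambda}\|u\|_{L^2(\omega)}$ for all $\lambda\ge0$ and all $u$ in the range of $\mathbf 1_{[0,\lambda^2]}(\Delta_g)$.
\end{theorem}
\begin{proof}
1. We may take $u$ real. The function $v=\Delta_g^{-1/2}\sinh(t\Delta_g^{1/2})u$ is harmonic on $M\times\R$. It satisfies $|\nabla v|=|u|$ at $t=0$, and $\|v\|_{L^2(M\times(-2,2))}\lesssim e^{2\lambda}\|u\|$.

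Let $\mathfrak m_j$ be the largest of the numbers $\sup_\Omega|\nabla(v\circ\Phi_k)|$ with $\operatorname{dist}(p_j,p_k)\le R+1$. The coefficients are Lipschitz in each chart, so interior gradient estimates and \eqref{sum} give
\[
\sum_jc_j\mathfrak m_j^2\lesssim e^{4\lambda}\|u\|^2 .
\]

2. Cover $B_M(p_j,R)$ by the balls $D_k$ that meet it. By thickness, one of them, with $k=k(j)$, has $\vol(\omega\cap D_k)\gtrsim c_k$. On at least half of $\omega\cap D_k$ we have $|u|^2\le e_j^2:=Cc_k^{-1}\int_{\omega\cap D_k}|u|^2$. By Lemma \ref{Lpart}, the preimage of this set in $B_{1/2}$ has measure bounded below. Since $\Phi_k(B_1)\supset B_M(p_k,1/2)$, inequality \eqref{LM} bounds $|u|$ on the latter ball by $Ce_j^\vartheta\mathfrak m_j^{1-\vartheta}$.

Join $p_k$ to $p_j$ by a chain of boundedly many net points, lying within $r_0$ of a minimising geodesic, with consecutive distances at most $3r_0$. Repeating the argument along the chain gives $\sup_{D_j}|u|\lesssim e_j^{\vartheta'}\mathfrak m_j^{1-\vartheta'}$ for a fixed $\vartheta'\in(0,1)$.

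3. We have $\sum_jc_je_j^2\lesssim\|u\|_{L^2(\omega)}^2$, since $c_j$ is comparable to $c_{k(j)}$ and the balls $D_{k(j)}$ have bounded overlap. By H\"older's inequality,
\[
\|u\|^2\le\sum_jc_j\sup_{D_j}|u|^2\lesssim\|u\|_{L^2(\omega)}^{2\vartheta'}\left(e^{4\lambda}\|u\|^2\right)^{1-\vartheta'},
\]
and the theorem follows.
\end{proof}

\section{High frequency estimates}\label{S4}
\begin{theorem}[High frequency estimate]\label{T5}
Let $a\ge0$ be bounded and Lipschitz, and satisfy the Geometric Control Condition $(T,\alpha)$. There are $C,h_0>0$, depending only on $d,\kappa,\rho,T,\alpha$, $\|a\|_{L^\infty}$ and the Lipschitz constant of $a$, such that
\[
\|u\|\le C\left(h^{-1}\|(h^2\Delta_g-1)u\|+\|\sqrt a\,u\|\right),\qquad 0<h<h_0,\quad u\in D(\Delta_g).
\]
\end{theorem}

Since $M$ is complete, it suffices to treat $u\in C_c^\infty(M)$. We work in one chart $\Phi_j$ until the last step of the proof, and all estimates are uniform in $j$. Fix the parameters
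\begin{equation}\label{par}
\delta=\frac1{4d^2},\qquad \tau=\frac{\delta}{80},\qquad\sigma=h^{1-\delta/8},\qquad \ell=\sigma^\tau .
\end{equation}

\subsection{Smoothing the metric}
Take $\chi_0\in C_c^\infty(B_7;[0,1])$ equal to $1$ on $B_6$, and define on $\R^d$
\[
G=I+\chi_0(g^{-1}-I),\qquad\varrho=1+\chi_0\big(\sqrt{\det g}-1\big),\qquad G^\xi=G^{ij}\xi_i\xi_j,\qquad\nu^\xi=\chi_0\Ric_+(\xi^\sharp,\xi^\sharp).
\]
Let $\phi$ be a real even Schwartz function whose Fourier transform is compactly supported and equal to $1$ near $0$. Let $w(y)=\langle y\rangle^{-d-2}$. For a kernel $k$ we write $k_t=t^{-d}k(\cdot/t)$. We also write $G_t=\phi_t*G$ and $\varrho_t=\phi_t*\varrho$, and set
\[
V_t(x,\xi)=t\,(w_t*\nu^\xi)(x)\ge0 .
\]
Theorem \ref{T3} gives
\begin{equation}\label{fro}
\int_{B(x,r)}\chi_0N\lesssim r^{d-1},\qquad x\in\R^d,\quad r>0 .
\end{equation}
Hence $|\pd_x^\beta\pd_\xi^{\beta'}V_t|\lesssim t^{-|\beta|}$ for bounded $\xi$. Also, $V_t(x,\xi)$ changes by a bounded factor when $x$ moves by $O(t)$ or when $t$ is doubled.

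\begin{lemma}\label{Lsm}
Let $|\xi|\le4$ and $0<t\le1$.
\begin{enumerate}
\item For every multi-index $\beta$, we have $|\pd_x^\beta(t\pd_tG_t^\xi)|\lesssim t^{1-|\beta|}(t+V_t)$.
\item Suppose that $x\in B_2$, $|\xi|\ge1/4$ and $t\ge\sigma$. With $v=G_\sigma(x)\xi$ and $s=t^{1-\tau}$,
\[
\int_0^sV_t(x+rv,\xi)\,dr\lesssim t .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $\cA$ be a uniformly elliptic Lipschitz matrix on $\R^d$ that equals $\sqrt{\det g}\,g^{-1}$ on $B_8$. By \eqref{boch} and Theorem \ref{T3}, $|\operatorname{div}(\cA\pd G^\xi)|\lesssim1+\nu^\xi$.

Fix $x$ and put $\cA_0=\cA(x)$. The Fourier transform of $t\pd_t\phi_t$ is supported in an annulus. So $t\pd_t\phi_t=t^2\cA_0^{ij}\pd_i\pd_j\psi_t$, with $\psi$ in a bounded set of Schwartz functions. Insert
\[
\cA_0^{ij}\pd_i\pd_jG^\xi=\operatorname{div}(\cA\pd G^\xi)+\operatorname{div}\left((\cA_0-\cA)\pd G^\xi\right)
\]
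into the convolution. The first term contributes $O(t^{2-|\beta|}(1+w_t*\nu^\xi))$. The second contributes $O(t^{2-|\beta|})$ after an integration by parts, because $|\cA_0-\cA(y)|\lesssim|x-y|$. This proves (1).

2. We have $w_t\lesssim\sum_{k\ge0}4^{-k}(2^kt)^{-d}\mathbf 1_{B_{2^kt}}$. So for (2) it suffices to show that, for $t'\ge t$,
\[
\int_0^s(t')^{-d}\int_{B(x+rv,t')}\nu^\xi\,dy\,dr\lesssim1 .
\]
Let $c$ be a small constant. If $t'\ge cs$, this follows from \eqref{fro}. Otherwise $t^\tau<c$, so $s$ is small, and it suffices to prove $\int_{\mathcal T}\nu^\xi\lesssim(t')^{d-1}$. Here $\mathcal T$ is the $t'$-neighbourhood of the segment from $x$ to $x+sv$.

Join $z=x-sv$ to each $y\in\mathcal T$ by a minimising unit speed geodesic $\gamma$. Its length is comparable to $s$, and its direction varies by $O(s)$. Since $\sigma\le t$ and $s^2\le t$, both $s$ and $\sigma$ are at most $t'/s$. The initial directions therefore lie in a cap of radius $O(t'/s)$, and at the endpoint $\xi^\sharp(y)=|\xi|_g\gamma'+O(t'/s)$. By positivity,
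\[
\nu^\xi(y)\lesssim\Ric_+(\gamma',\gamma')+(t'/s)^2N(y).
\]
In polar coordinates about $z$, Lemma \ref{Ljac} bounds the integral of the first term by $C(t'/s)^{d-1}s^{d-1}$. Covering $\mathcal T$ by $O(s/t')$ balls of radius $t'$ and using \eqref{fro} bounds that of the second by $C(t'/s)(t')^{d-1}$.
\end{proof}

Let $\Op$ be the semiclassical Weyl quantisation on $L^2(\R^d,dx)$, and define
\[
P=\tfrac12(h^2\Delta_g-1),\qquad p_\sigma=\tfrac12\varrho_\sigma(G_\sigma^\xi-1),\qquad P_\sigma=\Op(p_\sigma).
\]
Take $\chi_1\in C_c^\infty(B_4)$ equal to $1$ on $B_3$, and put
\[
U=\chi_1u,\qquad\cN=\|u\|_{L^2(B_5)}+h^{-1}\|Pu\|_{L^2(B_5)} .
\]
Interior elliptic estimates for Lipschitz coefficients give $\|u\|_{H^2_h(B_4)}\lesssim\cN$, and hence $\|PU\|\lesssim h\cN$.

Truncating rough coefficients at a scale depending on the frequency is a standard device; see \cite{smi98}. For a general Lipschitz metric the error here would be $O(\sigma)$, which is larger than $h$. The next lemma uses the curvature to do better.

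\begin{lemma}\label{Lqm}
We have $\|P_\sigma U-\varrho_\sigma PU\|\lesssim h^{1+\delta/16}\cN$.
\end{lemma}
\begin{proof}
1. We start from the following theorem. Let $\mu$ be a positive measure on the unit ball with $\mu(B(x,r))\le r^{d-1}$ for all $x,r$. Then for $R>1$
\[
\|\widehat\mu(R\,\cdot)\|_{L^2(\mathbb S^{d-1})}^2\lesssim\|\mu\|R^{-b}
\]
for every $b<d-2+1/(d(d-1))$, where $\|\mu\|$ is the total mass. This is due to Mattila \cite{mat87} for $d=2$, and to Luc\`a and Rogers \cite{lr19} for $d\ge3$. We take $b=d-2+2\delta$.

Let $F(y)=\int_{\mathbb S^{d-1}}f(\omega)e^{iR\omega\cdot y}d\omega$ with $\|f\|_{L^2}=1$. By duality, $\int|F|\,d\mu\lesssim\|\mu\|^{1/2}R^{-b/2}$. Applying this to the restriction of $\mu$ to $\{|F|>t\}$ gives $\mu\{|F|>t\}\lesssim t^{-2}R^{-b}$. Since $F$ and $\|\mu\|$ are bounded,
\[
\int|F|^2d\mu\lesssim R^{-b}(1+\log R)\lesssim R^{2-d-\delta}.
\]

Now let $\mu$ be a measure on $\R^d$ with $\mu(B(x,r))\lesssim r^{d-1}$ for $r\le1$. Let $B$ be a ball of radius comparable to $s=h^{1/2}$. By scaling, for $\lambda$ comparable to $h^{-1}$,
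\[
\int_B\Big|\int_{\mathbb S^{d-1}}f(\omega)e^{i\lambda\omega\cdot y}d\omega\Big|^2d\mu\lesssim\lambda^{1-d}(\lambda s)^{1-\delta}\|f\|^2_{L^2}.
\]
Suppose that $\widehat v$ is supported in $\{1/2\le|h\xi|\le2\}$. Write $v$ in polar frequency coordinates, and apply Cauchy--Schwarz in $\lambda$ with the weight $1+s^2(\lambda-h^{-1})^2$. This yields
\begin{equation}\label{shell}
\int_B|v|^2d\mu\lesssim h^{-1+\delta/2}\left(\|v\|^2+h^{-1}\|(h^2\Delta_0+1)v\|^2\right).
\end{equation}

2. By Lemma \ref{Lsm}(1), $|G-G_\sigma|\lesssim\int_0^\sigma t\,(1+w_t*(\chi_0N))\,dt$. So \eqref{fro} gives $\int_{B(x,r)}|G-G_\sigma|\lesssim\sigma^2r^{d-1}$ for $r\le1$. Also $|G-G_\sigma|\lesssim\sigma$. Thus \eqref{shell} applies to $d\mu=\sigma^{-3}|G-G_\sigma|^2dy$.

Write $U=\sum_kU_k$, using a partition of unity at scale $s$ with bounded overlap. On $B_6$ we have $P=-\frac12(h^2G^{ij}\pd_i\pd_j+1)$. Let $P_k$ be this operator with its coefficients frozen at a point of the support of $U_k$. Freezing costs $O(s)$ and commuting with the partition costs $O(h/s)$, so
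\[
\sum_k\left(\|U_k\|^2+h^{-1}\|P_kU_k\|^2\right)\lesssim\cN^2 .
\]
After a linear change of variables, $P_k=-\frac12(h^2\Delta_0+1)$. Apply \eqref{shell} to the part of $h^2\pd^2U_k$ with frequencies in $\{1/2\le|h\xi|\le2\}$, on a ball containing the support of $U_k$. The remaining part has norm $O(\|P_kU_k\|)$. Summing over $k$,
\begin{equation}\label{rough}
\|(G-G_\sigma)h^2\pd^2U\|\lesssim\left(\sigma^{3/2}h^{-1/2+\delta/4}+\sigma h^{1/2}\right)\cN\lesssim h^{1+\delta/16}\cN .
\end{equation}

3. With $\mathcal B=\varrho_\sigma G_\sigma$, the Weyl quantisation gives
\[
2(P_\sigma-\varrho_\sigma P)U=\varrho_\sigma(G-G_\sigma)^{ij}h^2\pd_i\pd_jU-h^2(\pd_i\mathcal B^{ij})\pd_jU-\tfrac14h^2(\pd_i\pd_j\mathcal B^{ij})U .
\]
The last term is $O(h^2\sigma^{-1}\cN)$. If $f_1$ is bounded and $f_2$ is Lipschitz, then $(\phi_\sigma*f_1)(\phi_\sigma*f_2)-\phi_\sigma*(f_1f_2)=O(\sigma)$. Hence $\pd_i\mathcal B^{ij}=\phi_\sigma*\pd_i(\varrho G^{ij})+O(\sigma)$. The coordinates are harmonic, so $\pd_i(\varrho G^{ij})=0$ on $B_6$. Thus $\pd_i\mathcal B^{ij}=O(\sigma)$ on $B_4$, and the middle term is $O(h\sigma\cN)$. Together with \eqref{rough}, this proves the lemma.
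\end{proof}

\subsection{The escape function}
Let $H$ be the Hamiltonian field of $\frac12|\xi|_g^2$ on $T^*M$. As in \cite{bj16,wan20}, we begin with a time average of the damping. Take $\psi\in C_c^\infty((1/2,2))$ equal to $1$ near $1$, and set
\[
b(x,\xi)=\psi(|\xi|_g)\int_0^T\Big(1-\frac tT\Big)a(\exp_xt\xi^\sharp)\,dt .
\]
This function is bounded and locally Lipschitz, and
\[
Hb=\psi(|\xi|_g)\Big(\frac1T\int_0^Ta(\exp_xt\xi^\sharp)\,dt-a(x)\Big).
\]
In the chart, put $\theta=\theta_j$, $q^0=\theta b$ and $f=Hq^0$. By Lemma \ref{Lhol}, both $q^0$ and $f$ are uniformly Lipschitz in $\xi$ and uniformly $\frac12$-H\"older in $x$. The Geometric Control Condition gives
\begin{equation}\label{gcc}
f\ge\theta(\alpha-a)+d\theta(b\,\xi^\sharp)\qquad\text{when }|\xi|_g=1 .
\end{equation}

We write $q\in\cS(m)$ if $|\pd_x^\beta\pd_\xi^{\beta'}q|\le C_{\beta\beta'}\,m\,\sigma^{-|\beta|}\ell^{-|\beta'|}$ for all $\beta,\beta'$. Let $H_\sigma$ be the Hamiltonian field of $\frac12G_\sigma^\xi$.

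\begin{lemma}\label{Lesc}
Let $0<\eta<1/100$, and let $h$ be so small that $\sigma\le\eta$. There is a real symbol $q$, supported in $B_2\times\{1/4\le|\xi|\le4\}$, such that
\[
H_\sigma q\ge f-C\eta^\tau
\]
with $C$ independent of $\eta$ and $h$. Moreover $q,\pd_\xi q\in\cS(1)$ and $H_\sigma q\in\cS(\log(1/h))$, with seminorms depending on $\eta$.
\end{lemma}
\begin{proof}
1. We mollify $q^0$ and estimate the commutator in the manner of DiPerna and Lions \cite{dl89}. Let $k$ be a non-negative mollifier supported in the unit ball of $\R^{2d}$, let $k_\eta=\eta^{-2d}k(\cdot/\eta)$, and put $q^1=k_\eta*q^0$. With $z=(x,\xi)$,
\[
H_\sigma q^1(z)-k_\eta*f(z)=\int k_\eta(z-z')\left(H_\sigma(z)-H(z')\right)\cdot\pd q^0(z')\,dz' .
\]
The $x$-components of $H_\sigma(z)-H(z')$ are $O(\eta)$ and are Lipschitz in $z'$. Replace $q^0(z')$ by $q^0(z')-q^0(z)$ and integrate by parts. This shows that they contribute $O(\eta^{1/2})$. Since $\pd_\xi q^0$ is bounded, the $\xi$-components contribute at most a constant times
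\[
\eta+\eta^{-d}\int_{B(x,\eta)}|\pd G^\xi(x')-\pd G_\sigma^\xi(x)|\,dx' .
\]
We split this difference into three parts and apply Lemma \ref{Lsm}(1) to each. For the first we use $\eta^{-d}\mathbf 1_{B_\eta}*w_t\lesssim w_\eta$ when $t\le\eta$. For the second we take $|\beta|=2$. The results are
\begin{gather*}
\eta^{-d}\int_{B(x,\eta)}|\pd G^\xi-\pd G_\eta^\xi|\,dx'\lesssim\eta+V_\eta(x,\xi),\\
\sup_{x'\in B(x,\eta)}|\pd G_\eta^\xi(x')-\pd G_\eta^\xi(x)|\lesssim\eta\log\frac1\eta+\int_\eta^1\frac\eta tV_t(x,\xi)\frac{dt}t,\\
|\pd G_\eta^\xi(x)-\pd G_\sigma^\xi(x)|\lesssim\eta+\int_\sigma^\eta V_t(x,\xi)\frac{dt}t .
\end{gather*}
Note that $V_\eta\lesssim\int_\eta^{2\eta}V_t\,dt/t$ and $k_\eta*f=f+O(\eta^{1/2})$. Fix a cutoff $\zeta\ge0$, supported in $B_2\times\{1/4\le|\xi|\le4\}$ and equal to $1$ on the supports of $q^1$ and $f$ for all $\eta<1/100$. We have shown that
\begin{equation}\label{dpl}
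|H_\sigma q^1-f|\le C_1\left(\eta^{1/2}+\zeta E\right),\qquad E=\int_\sigma^1\min\Big(1,\frac\eta t\Big)V_t\,\frac{dt}t .
\end{equation}

2. The function $E$ need not be small pointwise, so we remove it with a corrector. For $\sigma\le t\le1$, let $s=t^{1-\tau}$ and $v=G_\sigma(x)\xi$, and set
\[
Q^t(x,\xi)=-\int_0^s\Big(1-\frac rs\Big)V_t(x+rv,\xi)\,dr .
\]
All the following bounds hold on the support of $\zeta$. For $0\le r\le s$, an $x$-derivative of $V_t(x+rv,\xi)$ costs at most $C/\sigma$, and a $\xi$-derivative costs at most $Cs/t\le C/\ell$. So this function lies in $\cS(1)$. The same holds with $V_t$ replaced by $t\pd_xV_t$ or by $\pd_\xi V_t$. Hence $Q^t\in\cS(s)$ and $\pd_\xi Q^t\in\cS(s^2/t)\subset\cS(t^\tau)$.

Now $H_\sigma=v\cdot\pd_x-\frac12\pd_xG_\sigma^\xi\cdot\pd_\xi$, where $\pd_xG_\sigma\in\cS(1)$. The terms of $H_\sigma Q^t$ in which a derivative falls on $v$ or on $\xi$ lie in $\cS(t^\tau)$. The remaining term is an $r$-derivative, which we integrate by parts:
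\[
H_\sigma Q^t=V_t(x,\xi)-\frac1s\int_0^sV_t(x+rv,\xi)\,dr+R^t,\qquad R^t\in\cS(t^\tau).
\]
Thus $H_\sigma Q^t\in\cS(1)$, and Lemma \ref{Lsm}(2) gives the pointwise estimate $H_\sigma Q^t=V_t+O(t^\tau)$.

Put $Q=\int_\sigma^1\min(1,\eta/t)Q^t\,dt/t$. Then $Q,\pd_\xi Q\in\cS(1)$ and $H_\sigma Q\in\cS(\log(1/h))$. Pointwise, $|Q|\lesssim\eta^{1-\tau}$ and $H_\sigma Q=E+O(\eta^\tau)$. By \eqref{dpl}, the symbol $q=q^1+C_1\zeta Q$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Fix $\eta$, to be chosen at the end. Below, $o(1)$ denotes a quantity that tends to $0$ with $h$ for fixed $\eta$, uniformly over all charts and over all $M$ and $a$ with the given parameters.

1. We record the symbolic calculus. The dilation $(x,\xi)=(\sigma x',\ell\xi')$ turns $\cS(1)$ into the standard class $S(1)$, with semiclassical parameter $\hbar=h/(\sigma\ell)\le h^{\delta/8-\tau}$. So the $L^2$ bound, the composition formula and the sharp G\aa rding inequality of \cite[Chapter 4]{zwo12} all apply.

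After the dilation, every derivative of $p_\sigma$ of order at least three is $O(\sigma\langle\xi\rangle^2)$, since $p_\sigma$ is quadratic in $\xi$. The Weyl commutator has no terms of even order, and $q$ has bounded support in $\xi$. Hence
\[
\frac ih[P_\sigma,\Op(q)]=\Op(\{p_\sigma,q\})+O_{L^2\to L^2}(\hbar^3\sigma/h),\qquad \hbar^3\sigma/h\le h^{\delta/4-3\tau}.
\]
By Lemma \ref{Lqm}, $P_\sigma U=\varrho_\sigma\chi_1Pu+\varrho_\sigma[P,\chi_1]u+o(1)h\cN$. The middle term has norm $O(h\cN)$ and vanishes on $B_3$. Since $q$ is supported over $B_2$, its pairing with $\Op(q)U$ is $O(h^\infty)\cN^2$. As $P_\sigma$ is symmetric, we obtain
\begin{equation}\label{comm}
|\langle\Op(\{p_\sigma,q\})U,U\rangle|\le C_\eta h^{-1}\|Pu\|_{L^2(B_5)}\|u\|_{L^2(B_5)}+o(1)\cN^2 .
\end{equation}

2. We bound the same quantity from below. Let $e(x,\xi)\in T_xM$ be the convolution of $b\,\xi^\sharp$, in each fibre of $T^*M$, with a mollifier of radius $\eta$ that is radial for $g$. This definition involves no chart, and $e=b\,\xi^\sharp+O(\eta)$. In a chart, each $\xi$-derivative of $e$ is bounded and $\frac12$-H\"older in $x$, with constants depending on $\eta$. Put
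\[
f_1=\varrho\left(\theta(\alpha-a)+d\theta(e)\right),\qquad F=\{p_\sigma,q\}-\phi_\sigma*_xf_1\in\cS(\log(1/h)).
\]
We have $\{p_\sigma,q\}=\varrho_\sigma H_\sigma q+\frac12(G_\sigma^\xi-1)\{\varrho_\sigma,q\}$, and $\{\varrho_\sigma,q\}$ is bounded in terms of $\eta$. By Lemma \ref{Lesc} and \eqref{gcc}, there is $\epsilon=\epsilon(\eta)>0$ such that, for small $h$,
\[
F\ge-C\eta^\tau\qquad\text{where }|G_\sigma^\xi-1|\le\epsilon .
\]
With $\tilde p=\langle\xi\rangle^{-2}p_\sigma\in\cS(1)$, it follows that $F+C\eta^\tau+C_\eta\log(1/h)\tilde p^2\ge0$ everywhere. Moreover $\Op(\tilde p^2)=\Op(\langle\xi\rangle^{-2}\tilde p)P_\sigma+O(\hbar)$ and $\|P_\sigma U\|\lesssim h\cN$. The sharp G\aa rding inequality therefore gives
\[
\langle\Op(F)U,U\rangle\ge-C\eta^\tau\|U\|^2-o(1)\cN^2 .
\]
By Schur's test and the H\"older continuity in $x$, the operator $\Op(\phi_\sigma*_xf_1)$ differs from the left quantisation $f_1(x,hD)$ by $o(1)$ in norm. Combining this with \eqref{comm} and Young's inequality,
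\begin{multline}\label{loc}
\int\theta(\alpha-a)|u|^2dg+\cre\int\bar u\,d\theta\big(e(x,hD)U\big)\,dg\\
\le\left(C\eta^\tau+o(1)\right)\|u\|_{L^2(B_5)}^2+C_\eta h^{-2}\|Pu\|_{L^2(B_5)}^2 .
\end{multline}

3. The second integral in \eqref{loc} is a flux, and we now express it without reference to the chart. For $x\in M$ and $v\in T_xM$, define
\begin{gather*}
K_h(x,v)=(2\pi h)^{-d}\int_{T_x^*M}e^{-i\xi(v)/h}e(x,\xi)\,d\xi_g,\\
\mathcal Ku(x)=\int_{|v|_g<1}K_h(x,v)\,u(\exp_xv)\,(\exp_x^*dg)(v),
\end{gather*}
where $d\xi_g$ is the Euclidean measure that $g$ induces on the fibre. This construction commutes with lifting to the charts.

For $x\in B_1$, the kernel of $\mathcal K$ in the chart is $K_h(x,\exp_x^{-1}y)\varrho(y)$, restricted to the unit $g$-ball about $x$, on which $u=U$. The kernel of $e(x,hD)$ is $K_h(x,y-x)\varrho(x)$. The Christoffel symbols are bounded, so $\exp_x^{-1}y=y-x+O(|y-x|^2)$. The two kernels therefore differ by at most $C_\eta h^{1-d}\langle(y-x)/h\rangle^{-d-1}$.

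By Schur's test, we may replace the second integral in \eqref{loc} by $\int d\theta(J)\,dg$, where $J=\cre(\bar u\,\mathcal Ku)$. The vector field $J$ is defined on $M$ and does not depend on $j$.

4. Multiply \eqref{loc} by $c_j$ and sum over $j$. By \eqref{pou}, the first integrals add up to $\int_M(\alpha-a)|u|^2dg$. The flux terms add up to zero, as one sees by differentiating \eqref{pou}. By \eqref{sum},
\[
\alpha\|u\|^2\le\|\sqrt a\,u\|^2+\left(C\eta^\tau+o(1)\right)\|u\|^2+C_\eta h^{-2}\|Pu\|^2 .
\]
Choose $\eta$ with $C\eta^\tau\le\alpha/4$, and then choose $h_0$ small.
\end{proof}

\section{Exponential decay of energy}\label{S5}
We return to the original metric, and allow constants to depend on $\|a\|_{L^\infty}$. Let $\Lambda=(\Delta_g+1)^{1/2}$. The following two lemmas are standard, and hold for any $0\le a\in L^\infty(M)$.

\begin{lemma}\label{Lres}
Let $\mu\ge0$, $0<\epsilon\le1$ and $K\ge1$. Suppose that $\|w\|\le K\|\sqrt a\,w\|$ for all $w$ in the range of $\mathbf 1_{[\mu-\epsilon,\mu+\epsilon]}(\Lambda)$. Then $\|Z\|_X\lesssim(K/\epsilon)^2\|(A\mp i\mu)Z\|_X$ for all $Z\in D(A)$.
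\end{lemma}
\begin{proof}
Splitting any $w\in H^1$ with the spectral projector gives
\begin{equation}\label{haut}
\|w\|\lesssim(K/\epsilon)\left(\|(\Lambda-\mu)w\|+\|\sqrt a\,w\|\right).
\end{equation}
By complex conjugation it suffices to treat $F=(f_1,f_2)=(A-i\mu)Z$, where $Z=(u,v)$. The real part of $\langle F,Z\rangle_X$ gives $\|\sqrt a\,v\|^2\le\|F\|_X\|Z\|_X$. The functions $w_\pm=v\pm i\Lambda u$ satisfy $\|w_+\|^2+\|w_-\|^2=2\|Z\|_X^2$ and
\[
i(\pm\Lambda-\mu)w_\pm=av+f_2\pm i\Lambda f_1 .
\]
Since $\Lambda+\mu\ge1$, we get $\|w_-\|\lesssim\|\sqrt a\,v\|+\|F\|_X$. Apply \eqref{haut} to $w_+=2v-w_-$. This gives
\[
\|Z\|_X\lesssim(K/\epsilon)\left(\|F\|_X+\|F\|_X^{1/2}\|Z\|_X^{1/2}\right),
\]
and the lemma follows.
\end{proof}

\begin{lemma}\label{Lobs}
Suppose that $\|e^{TA}Z\|_X\le\frac12\|Z\|_X$. Then the solution $u^0$ of the undamped equation with data $Z$ satisfies $\int_0^T\|\sqrt a\,\pd_tu^0\|^2dt\ge\frac38\|Z\|_X^2$.
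\end{lemma}
\begin{proof}
The energy identity gives this inequality for the damped solution $u$. The energy of $u-u^0$ at time $T$ is non-negative, and equals $-2\cre\int_0^T\langle a\pd_tu,\pd_tu-\pd_tu^0\rangle\,dt$. By Cauchy--Schwarz, $\int_0^T\|\sqrt a\,\pd_tu\|^2dt\le\int_0^T\|\sqrt a\,\pd_tu^0\|^2dt$.
\end{proof}

We use the Gearhart--Pr\"uss theorem in the quantitative form of Wei \cite{wei21}. If $A$ generates a contraction semigroup on a Hilbert space, and $\|(A-i\mu)Z\|\ge\lambda\|Z\|$ for all $\mu\in\R$ and $Z\in D(A)$, then $\|e^{tA}\|\le e^{\pi/2-\lambda t}$.

\begin{proof}[Proof of Theorem \ref{T1}]
1. Assume the Geometric Control Condition $(T,\alpha)$. Let $a_1(x)=\inf_y(a(y)+n\operatorname{dist}(x,y))$. This function is $n$-Lipschitz and $0\le a_1\le a$. For $n$ large, depending only on $\alpha$, $\|a\|_{L^\infty}$ and the modulus of continuity, we have $a-a_1\le\alpha/2$. So $a_1$ satisfies the Geometric Control Condition $(T,\alpha/2)$.

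2. Consider high frequencies. Let $w$ lie in the range of $\mathbf 1_{[\mu-\epsilon,\mu+\epsilon]}(\Lambda)$, with $\mu=h^{-1}\ge1$ and $\epsilon\le1$. Then $h^{-1}\|(h^2\Delta_g-1)w\|\le(3\epsilon+h)\|w\|$. Apply Theorem \ref{T5} to $a_1$. For a fixed small $\epsilon$ and all $\mu\ge\mu_0$, this term is absorbed, and $\|w\|\lesssim\|\sqrt a\,w\|$.

3. Consider low frequencies. Every closed ball of radius $T$ contains a point where $a_1\ge\alpha/2$, and $a\ge\alpha/4$ on the ball of radius $\alpha/4n$ about that point. By Bishop--Gromov comparison, $\{a\ge\alpha/4\}$ is thick, with controlled parameters. Theorem \ref{T4} then gives $\|w\|\lesssim\|\sqrt a\,w\|$ for $0\le\mu\le\mu_0$ as well. Lemma \ref{Lres} and Wei's theorem yield \eqref{expdec}, with the stated dependence of the constants.

4. Conversely, assume \eqref{expdec}, and choose $T$ with $\|e^{TA}\|_{X\to X}\le\frac12$. Let $\gamma$ be a unit speed geodesic. The Gaussian beam construction \cite{ral82} takes place near the compact arc $\gamma([0,T])$ and needs no uniformity. It gives undamped solutions $u^0_k$ of energy $1$ such that
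\[
\int_0^T\|\sqrt a\,\pd_tu_k^0\|^2dt\longrightarrow\frac12\int_0^Ta(\gamma(t))\,dt .
\]
By Lemma \ref{Lobs}, $\int_0^Ta(\gamma(t))\,dt\ge3/4$. This is the Geometric Control Condition $(T,3/4T)$.
\end{proof}

\section{Logarithmic decay of energy}\label{S6}
We use \cite[Theorem 3]{bur98}. If $A$ generates a contraction semigroup on a Hilbert space, has no spectrum on $i\R$, and satisfies $\|(A-i\mu)^{-1}\|\le Ce^{C|\mu|}$ for $\mu\in\R$, then statement (2) of Theorem \ref{T2} holds.

\begin{proof}[Proof of Theorem \ref{T2}]
1. Assume that $a$ is thick. By Theorem \ref{T4}, the hypothesis of Lemma \ref{Lres} holds for every $\mu\ge0$, with $\epsilon=1$ and $K=Ce^{C\mu}$. Thus $\|Z\|_X\le Ce^{C|\mu|}\|(A-i\mu)Z\|_X$ for all real $\mu$. The open right half-plane lies in the resolvent set, so any spectrum on $i\R$ would consist of approximate eigenvalues. Hence there is none, and (2) follows. Clearly (2) implies (3).

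2. Assume (3). For $x\in M$, let $\varphi=(1-\operatorname{dist}(x,\cdot))_+$ and $Z=(0,\varphi)$. Volume doubling gives $\|\varphi\|_{H^1}\lesssim\|\varphi\|$, so $\|(1-A)Z\|_X\lesssim\|Z\|_X$ uniformly in $x$. Hence there is $T>0$, independent of $x$, for which Lemma \ref{Lobs} applies to $Z$.

Here $\pd_tu^0=\cos(t\Lambda)\varphi$. For $0\le t\le T$ it is compactly supported in $B=B_M(x,T+2)$. Its $L^2$ norm is at most $\|\varphi\|$, and its $H^1$ norm is $O(\|\varphi\|)$. Under a lower Ricci bound there is $p>2$ such that
\[
\|v\|_{L^p}\le C_T(\vol B)^{1/p-1/2}\|v\|_{H^1},\qquad v\in H^1_0(B);
\]
see \cite{sc92}. Let $\omega=\{a\ge1/8T\}$. Split the integral in Lemma \ref{Lobs} between $\omega$ and its complement, and use H\"older's inequality on $\omega$. We get
\[
\frac38\le\frac18+C_T\|a\|_{L^\infty}\Big(\frac{\vol(\omega\cap B)}{\vol B}\Big)^{1-2/p}.
\]
So $\omega$ is thick, which is (1).
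\end{proof}

\appendix
\section{Failure without the Ricci bound}\label{SA}
\begin{proposition}
There are a complete surface of negative curvature, and a smooth bounded Lipschitz damping on it satisfying the Geometric Control Condition, such that $\inf_{t\ge0}\|e^{tA}(1-A)^{-1}\|_{X\to X}>0$.
\end{proposition}
\begin{proof}
1. Let $\phi$ be smooth and convex, with $\phi(r)=0$ for $r\le0$ and $\phi(r)=r-1$ for $r\ge2$. On $\R\times\mathbb S^1$ take the complete metric
\[
dr^2+f(r)^2d\theta^2,\qquad f(r)=e^r+\sum_{k\ge1}\phi\big(e^{k^2}(r-k)\big).
\]
Its curvature $-f''/f$ is negative, so it has no conjugate points. We have $f'\ge cf$ for some $c>0$. Indeed, let $n$ be the largest index with $e^{n^2}(r-n)\ge2$. Then $r<n+2$, and $f\lesssim e^r+e^{n^2}\le f'$. If there is no such index, then $f\le2e^r\le2f'$.

Unit speed geodesics satisfy $r''=(1-r'^2)f'/f\ge c(1-r'^2)$. So $r'$ is non-decreasing, and $|r'|\le1/2$ only on a time interval of bounded length. Let $a(r)\ge0$ be smooth, $2$-periodic, not identically zero, and zero on $[0,1]$. It then satisfies the Geometric Control Condition.

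2. For even $k$, translate $r$ by $k$ and put $f_k(r)=e^{-k^2}f(k+r)$. On $[0,1]$ we have $f_k\ge r$, and $f_k\to r$ uniformly. On $[1,2]$ we have $f_k\ge\max(1,e^{2k+1}(r-1))$. Hence
\[
\int_{-\infty}^0f_k\,dr\le f_k(0)/c\to0,\qquad\int_1^2f_k^{-1}dr\to0 .
\]
Let $z$ be the first positive zero of the Bessel function $J_0$, and let $\psi(r)=J_0(zr)$. Let $F$ equal $r\psi'$ on $[0,1]$, $\psi'(1)(2-r)$ on $[1,2]$, and $0$ elsewhere. Set $u_k(r)=-\int_r^\infty F/f_k$. Then $u_k\in D(\Delta_g)$ and $\Delta_gu_k=-F'/f_k$. We measure norms with $f_k\,dr$, which is a constant multiple of the volume.

On $[0,1]$, $u_k\to\psi$ and $\Delta_gu_k=z^2(r/f_k)\psi\to z^2\psi$, boundedly and almost everywhere. On $(-\infty,0]$, $u_k$ is a bounded constant, so its norm there tends to $0$. On $[1,2]$, the monotonicity of $f_k$ bounds the squared norms of $u_k$ and $\Delta_gu_k$ by $C\int_1^2f_k^{-1}dr$. Therefore $\|u_k\|$ has a positive limit, while $(\Delta_g-z^2)u_k\to0$ and $au_k\to0$.

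With $\mu^2=1+z^2$, the vectors $(u_k,i\mu u_k)$ show that $i\mu$ is an approximate eigenvalue of $A$. Hence $\|e^{tA}(1-A)^{-1}\|_{X\to X}\ge(1+\mu^2)^{-1/2}$ for every $t\ge0$.
\end{proof}

\end{document}
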